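\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\bias{\operatorname{bias}}

\begin{document}
\title{Gowers uniformity of irreducible polynomials read as integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an integer a carryless prime in base $q$ if its digits are the coefficients of an irreducible polynomial over $\F_q$. We show that the associated M\"obius and von Mangoldt functions are Gowers uniform of every order for ordinary integer addition, with error terms $O(\exp(-\log^cN))$. For the von Mangoldt function this is best possible apart from the value of $c$. We deduce the Hardy--Littlewood asymptotic for every linear system of finite complexity in the carryless primes. The results hold for every prime power $q$, including $q=2$.
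\end{abstract}
\maketitle

\section{Introduction}

A prime power $q$ is fixed for the whole paper, together with a bijection $y\mapsto\langle y\rangle$ from $\F_q$ to $\{0,\dots,q-1\}$ satisfying $\langle0\rangle=0$. The map
$$\sum_jA_jt^j\longmapsto\sum_j\langle A_j\rangle q^j$$
identifies $\F_q[t]$ with the non-negative integers. For $q=2$ it is evaluation at $t=2$. It respects neither addition nor multiplication. Our subject is the distribution, with respect to the addition of $\Z$, of the integers that are prime for the multiplication of $\F_q[t]$.

\begin{definition}[Carryless primes]
Let $x\ge1$ correspond to the polynomial $A$. Borrowing a term from \cite{als}, we call $x$ a \emph{carryless prime} if $A$ is irreducible. Let $\mu_q(x)$ be the M\"obius function of $A$. Let $\Lambda_q(x)=\deg\varpi$ if $A$ is a constant multiple of a positive power of an irreducible $\varpi$, and $\Lambda_q(x)=0$ otherwise. Both functions are zero for $x\le0$.
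\end{definition}

In base $2$ the carryless primes are $2,3,7,11,13,19,25,31,37,41,47,55,\dots$.

\begin{definition}[Gowers norms]
Write $\Delta_hg(x)=g(x)\overline{g(x+h)}$ and $[N]=\{0,\dots,N-1\}$. For $k\ge2$ and finitely supported $g\colon\Z\to\C$, the Gowers norm at scale $N$ is given by
$$\|g\|_{U^k}^{2^k}=\frac1{N^{k+1}}\sum_{x,h_1,\dots,h_k\in\Z}\Delta_{h_1}\cdots\Delta_{h_k}g(x).$$
For general $g$ we put $\|g\|_{U^k[N]}=\|g1_{[N]}\|_{U^k}$.
\end{definition}

An irreducible polynomial of degree at least $2$ has a non-zero constant term, so large carryless primes are not divisible by $q$. If this is the only interaction between the two ring structures, then in every Gowers norm one should have
$$\mu_q\approx0,\qquad\Lambda_q\approx\nu_q,\qquad\text{where }\nu_q(x)=\frac q{q-1}1_{q\nmid x}.$$

Earlier work bears on this prediction from three sides.
\begin{itemize}
\item[(i)] (Coefficients of irreducible polynomials.) The Riemann hypothesis for the characters of Hayes \cite{hayes,rhin} gives the distribution of carryless primes in intervals and modulo powers of $q$. Pollack \cite{pollack} and Ha \cite{ha} prescribed coefficients in arbitrary positions, Porritt \cite{porritt} restricted their values, and Car and Mauduit \cite{cm} treated additive digital functions.
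\item[(ii)] (Uniformity within one ring.) The ordinary primes are Gowers uniform by the work of Green, Tao and Ziegler \cite{gt-linear,gt-mobius,gtz}, with strong bounds due to Leng \cite{leng} and Leng, Sah and Sawhney \cite{lss}. For the addition of $\F_q[t]$, see L\^e \cite{le}, Bienvenu and L\^e \cite{bl}, and Mili\'cevi\'c and Randelovi\'c \cite{mr}.
\item[(iii)] (Digital sequences.) A congruence modulo a fixed polynomial defines an automatic set of integers. Gowers norms of such sets were analysed by Byszewski, Konieczny and M\"ullner \cite{bkm}.
\end{itemize}
None of these gives the uniformity of $\Lambda_q$ on $\Z$, and we know of no earlier treatment of the question. We prove the prediction in full.

\begin{theorem}[Uniformity of the carryless M\"obius and von Mangoldt functions]\label{main}
For every $k\ge2$ there is $c=c(q,k)>0$ such that
$$\|\mu_q\|_{U^k[N]}+\|\Lambda_q-\nu_q\|_{U^k[N]}\ll_{q,k}\exp(-\log^cN).$$
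\end{theorem}

Although the Riemann hypothesis is available in $\F_q[t]$, there is no power saving here. Indeed $c$ cannot exceed $1/2$.

\begin{proposition}[A lower bound]\label{lower}
For $k\ge2$ and large $N$,
$$\|\Lambda_q-\nu_q\|_{U^k[N]}\ge\exp\bigl(-O_{q,k}(\sqrt{\log N\log\log N})\bigr).$$
\end{proposition}

\subsection{Applications to linear equations in carryless primes}

Theorem \ref{main} gives an analogue of the Green--Tao--Ziegler theorem, in which the base may vary from form to form.

\begin{theorem}[Linear equations in carryless primes]\label{linear}
Let $q_1,\dots,q_\ell$ be prime powers. Let $L_1,\dots,L_\ell\colon\Z^m\to\Z$ be affine-linear forms whose linear parts are non-zero and pairwise non-proportional. Suppose that their linear coefficients are at most $C$, and their constant terms at most $CN$, in absolute value. For every convex $\Omega\subset[-N,N]^m$,
$$\sum_{\vec x\in\Omega\cap\Z^m}\prod_{i=1}^\ell\Lambda_{q_i}(L_i(\vec x))=\mathfrak S\operatorname{vol}(\Omega_+)+O\bigl(N^m\exp(-\log^cN)\bigr),$$
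where $\Omega_+$ is the part of $\Omega$ on which all the $L_i$ are positive, and
$$\mathfrak S=\E_{\vec x\in(\Z/q_1\cdots q_\ell\Z)^m}\prod_{i=1}^\ell\nu_{q_i}(L_i(\vec x)).$$
The exponent $c>0$ and the implied constant depend only on $m,\ell,C$ and the $q_i$.
\end{theorem}

\begin{example}
For $k\ge2$, the number of increasing $k$-term arithmetic progressions of carryless primes in base $2$ below $N$ is
$$\Bigl(\frac{2^{k-3}}{k-1}+o(1)\Bigr)\frac{N^2}{(\log_2N)^k}.$$
The number of ordered representations of $N$ as a sum of three carryless primes in base $q$ is $(\mathfrak S+o(1))N^2/(2\log_q^3N)$, where $\mathfrak S=1+(q-1)^{-3}$ if $q\nmid N$ and $\mathfrak S=1-(q-1)^{-2}$ if $q\mid N$. Thus every large odd integer is such a sum when $q=2$, and every large integer is when $q>2$.
\end{example}

As with the ordinary primes, systems of infinite complexity, such as the binary Goldbach equation, are not covered.

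\section{Overview and first reductions}\label{overview}

We work with one degree and one leading coefficient at a time. Let $n$ be large, let $N=q^n$, and let $\sigma\in\F_q^\times$. Let $f_0$ be $\mu_q$ or $\Lambda_q-\nu_q$, and define the $1$-bounded function
\begin{equation}\label{fdef}
f(x)=\frac1{2n}f_0(\langle\sigma\rangle N+x)1_{[N]}(x).
\end{equation}
Theorem \ref{main} will follow from two statements about $f$.

\begin{theorem}[Linear phases]\label{fourier}
Uniformly in $\alpha\in\R$,
$$\E_{x\in[N]}f(x)e(-\alpha x)\ll\exp(-cn^{1/4}).$$
\end{theorem}

\begin{theorem}[Lowering the degree]\label{lowering}
Let $d\ge2$ and $0<\delta\le1/2$. If $\|f\|_{U^{d+1}}\ge\delta$, then $\|f\|_{U^d}\ge\exp(-\log^{O(1)}(n/\delta))$.
\end{theorem}

We will also use the fact that for $k\ge2$ and any finite interval $J$,
\begin{equation}\label{cutoff}
\|g1_J\|_{U^k}\ll\log(2+\#J)\,\|g\|_{U^k}.
\end{equation}
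To see this, expand $1_J$ as a Fourier integral and note that linear phases do not affect the norm.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{fourier} and \ref{lowering}]
By Parseval's identity, $\|f\|_{U^2}^2\le\sup_\alpha|\E_{x\in[N]}f(x)e(-\alpha x)|$. If $\|f\|_{U^k}\ge\delta$, then $k-2$ applications of Theorem \ref{lowering}, followed by Theorem \ref{fourier}, give $\log^{O(1)}(n/\delta)\gg n^{1/4}$. Hence $\|f\|_{U^k}\ll\exp(-n^c)$.

For general $X$, the set $[X]\setminus\{0\}$ is covered by $O(\log X)$ disjoint intervals $\langle\sigma\rangle q^n+[q^n]$ with $q^n\le X$. Those with $q^n\le\sqrt X$ contribute $O(X^{-c})$ to $\|f_0\|_{U^k[X]}$. For the others, use the bound just proved, \eqref{cutoff}, and the triangle inequality.
\end{proof}

Both theorems rest on an estimate for real polynomials in the digits. For $u=(u_0,\dots,u_{n-1})\in\Z^n$ put $\iota(u)=\sum_ju_jq^j$, and for $x\in[N]$ let $u(x)$ be its digit vector.

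\begin{definition}[Bias]\label{biasdef}
Given $d\ge1$, put $K=32d$ and split the digit positions into classes
$$I_i=\{0\le j<n:j\equiv i\bmod K\},\qquad1\le i\le K.$$
Let $\kappa=O_{q,d}(1)$ be the power of $q$ supplied by Lemma \ref{zeta} below. For $1\le i\le d$, let $v_i\in\Z^n$ be a random vector supported on $I_i$, whose coordinates there equal $\kappa$ with probability $1/4$ and $0$ otherwise, all independently. Let $v_i'$ be an independent copy.

For a real polynomial $P$ of degree at most $d$ on $\Z^n$, let $P_0$ be the $d$-linear form made up of those monomials of $P$ that contain one variable from each of $I_1,\dots,I_d$. Set
$$\bias(P)=\E\,e\bigl(P_0(v_1-v_1',\dots,v_d-v_d')\bigr).$$
\end{definition}

\begin{proposition}[Correlation forces bias]\label{key}
Let $d\ge1$, $0<\delta\le1/2$, and let $P$ be a real polynomial of degree at most $d$. If $|\E_{x\in[N]}f(x)e(-P(u(x)))|\ge\delta$, then $\bias(P)\ge(\delta/n)^{O(1)}$.
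\end{proposition}

Vaughan's identity turns the correlation into an average over a coset of a linear code. Any $2d$ classes of digits are nearly independent on this code, so Cauchy--Schwarz isolates the form $P_0$. In doing so it differences $P_0$ many times using the addition of $\F_q$. Such differences never annihilate the integer-valued function $\langle\cdot\rangle$, and what survives is the bias.

For Theorem \ref{lowering} we apply the inverse theorem of \cite{lss}. A nilsequence of degree $d$ with a vertical frequency is, up to factors of lower order, a phase $e(B(u))$ with $B$ of degree $d$ in the digits. Proposition \ref{key} shows that $B$ has large bias. The random integers $\iota(v_i)$ have few large Fourier coefficients, and so a translate of the nilsequence has a large $U^d$ norm. This property then passes to $f$. No equidistribution theory on nilmanifolds is required.

Several ingredients have precedents. Degree lowering as a strategy is due to Peluse \cite{peluse}. The calculation with $\langle\cdot\rangle$ is akin to that of Viola and Wigderson \cite{vw} for the function $\mathrm{Mod}_m$. The digit representation of nilsequences is in the spirit of the nil-polynomials of Manners \cite{manners}. The passage from the nilsequence to $f$ adapts a trick of Bogdanov and Viola \cite{bv}. Characters involving few coefficients are treated along the lines of Pollack \cite{pollack}.

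\section{Notation}

Implied constants, and the small constants $c>0$, may depend on $q$, $k$ and $d$. We write $e(\tau)=e^{2\pi i\tau}$, and $\|\tau\|$ for the distance from $\tau$ to $\Z$. The symbol $\E$ denotes a uniform average or an expectation.

Let $\mathcal M_r$ be the set of monic polynomials of degree $r$, let $\mathcal A_r=\sigma\mathcal M_r$, and let $\mathcal G_r$ be the space of polynomials of degree less than $r$. We identify $x\in[N]$ with the polynomial $A\in\mathcal A_n$ for which $\langle A_j\rangle=u(x)_j$ when $j<n$. In this way $f$ is also a function on $\mathcal A_n$. For $\theta\in\F_q^n$ we put $\theta(A)=\sum_{j<n}\theta_jA_j$.

\section{Some lemmas on box norms}

Let $y_1,\dots,y_d$ be independent random variables, each taking finitely many values. The box norm of a function $G$ of these variables is defined by
$$\|G\|_\square^{2^d}=\E\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}G(y_1^{\omega_1},\dots,y_d^{\omega_d}),$$
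where $y_i^0,y_i^1$ are independent copies of $y_i$, $|\omega|=\sum\omega_i$, and $\mathcal C$ is conjugation. We recall the basic facts \cite[Appendix B]{gt-linear}. If each $b_i$ is $1$-bounded and does not depend on $y_i$, then
\begin{equation}\label{boxcs}
|\E\,Gb_1\cdots b_d|\le\|G\|_\square.
\end{equation}
For $d\ge2$ the box norm satisfies the triangle inequality, and it is unchanged when $G$ is multiplied by a unimodular function omitting one of the variables. In the setting of Definition \ref{biasdef}, the terms of $P(u+v_1+\dots+v_d)$ involving every $v_i$ add up to $P_0(v_1,\dots,v_d)$. Hence
\begin{equation}\label{biasbox}
\|e(P(u+v_1+\dots+v_d))\|_\square^{2^d}=\bias(P)\qquad\text{for every }u\in\Z^n.
\end{equation}

For subgroups $Y_1,\dots,Y_l$ of a finite abelian group $V$, and $g\colon V\to\C$, put
$$\|g\|_{Y_1,\dots,Y_l}^{2^l}=\E_{x\in V}\E_{h_1\in Y_1,\dots,h_l\in Y_l}\Delta_{h_1}\cdots\Delta_{h_l}g(x).$$
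This is non-negative and symmetric in the $Y_i$. By Cauchy--Schwarz, $\|g\|_{Y_1,\dots,Y_l}$ does not decrease when a subgroup is appended. By \eqref{boxcs}, if each $b_i$ is $1$-bounded and $Y_i$-invariant, then
\begin{equation}\label{subcs}
|\E_{x\in V}g(x)b_1(x)\cdots b_l(x)|\le\|g\|_{Y_1,\dots,Y_l}.
\end{equation}

\begin{lemma}[Enlarging a subgroup]\label{enlarge}
If $Y_1$ has index at most $R$ in a subgroup $X$ of $V$, then
$$\|g\|_{Y_1,Y_2,\dots,Y_l}^{2^{l+1}}\le R\,\|g\|_{X,X,Y_2,\dots,Y_l}^{2^{l+1}}.$$
\end{lemma}

\begin{proof}
Let $G\colon V\to\C$, and let $\widehat G_x$ be the Fourier transform of $G(x+\cdot)$ on $X$. Then $\|G\|_{Y_1}^2=\E_x\sum_\chi|\widehat G_x(\chi)|^2$, the sum being over the at most $R$ characters of $X$ trivial on $Y_1$. Cauchy--Schwarz gives $\|G\|_{Y_1}^4\le R\|G\|_{X,X}^4$. Take $G=\Delta_{h_2}\cdots\Delta_{h_l}g$, average over the $h_i$, and apply Cauchy--Schwarz again.
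\end{proof}

\begin{lemma}[From box norms to Gowers norms]\label{togowers}
Let $d\ge2$, let $N,R\ge1$, and let $g\colon\Z\to\C$ be $1$-bounded and supported on an interval of length $O(N)$. Let $y_1,\dots,y_d$ be integer-valued, and put
$$T=\frac1N\sum_{x\in\Z}\|g(x+y_1+\dots+y_d)\|_\square^{2^d}.$$
\begin{itemize}
\item[(i)] If each $y_i$ takes every value with probability at most $R/N$, then $T\le R^d\|g\|_{U^d}^{2^d}$.
\item[(ii)] Suppose that, for every $i$ and $0<\eta\le1/2$, the set of $\alpha\in\R/\Z$ with $|\E e(\alpha y_i)|^2\ge\eta$ has measure at most $\eta^{-R}/N$. If $T\ge\eta_0$ with $0<\eta_0\le1/2$, then $\|g\|_{U^d}\ge\eta_0^{O(R^d)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let each $w_i\colon\Z\to\R$ be either the probability mass function of $y_i^0-y_i^1$ or the constant $1/N$, and put
$$T(w_1,\dots,w_d)=\frac1N\sum_{x,h_1,\dots,h_d}w_1(h_1)\cdots w_d(h_d)\Delta_{h_1}\cdots\Delta_{h_d}g(x).$$
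The two extreme choices give $T$ and $\|g\|_{U^d}^{2^d}$. We replace the weights by $1/N$ one at a time. By symmetry it suffices to consider $w_1$.

Write $T(w_1,\dots,w_d)=\sum_hw_1(h)A(h)$, where $A(h)$ is the sum over the remaining variables with $h_1=h$. For either choice of $w_2$ we have $\sum_{x,h}w_2(h)\Delta_hG(x)\ge0$ for all finitely supported $G$. Therefore $A(h)\ge0$. In case (i) we have $w_1\le R/N$, and the claim follows.

The function $A$ is also a non-negative combination of autocorrelations, so $\widehat A(\alpha)=\sum_hA(h)e(-h\alpha)$ is non-negative. Moreover $\int_0^1\widehat A=A(0)\ll1$, and
$$\widehat A(\alpha)\le\widehat A(0)=N\,T(1/N,w_2,\dots,w_d).$$
In case (ii), it follows that
$$T(w_1,\dots,w_d)=\int_0^1\widehat A(\alpha)|\E e(\alpha y_1)|^2\,d\alpha\le O(\eta)+\eta^{-R}\,T(1/N,w_2,\dots,w_d).$$
Take $\eta$ to be a small multiple of the current lower bound. Each replacement then raises that bound to a power $O(R)$.
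\end{proof}

\section{Some lemmas on Hankel matrices}

Let $0\le r\le n/2$ and $m=n-r$. To $\theta\in\F_q^n$ we attach the matrix
$$H(\theta)=(\theta_{i+j})_{0\le i<m,\ 0\le j\le r},$$
whose rank we denote by $\rho(\theta)$. If $b$ has degree at most $r$ and is viewed as a column vector, then $H(\theta)b=(\theta(t^ib))_{0\le i<m}$. For $b$ uniform in $\mathcal M_r$, this vector is uniform on an affine space of dimension at least $\rho(\theta)-1$. Thus
\begin{equation}\label{prob}
\mathbb P_{b\in\mathcal M_r}(H(\theta)b=z)\le q^{1-\rho(\theta)}\qquad\text{for every }z.
\end{equation}
The next lemma is a form of a classical fact going back to Kronecker.

\begin{lemma}[Small rank gives a recurrence]\label{hankel}
If $\rho=\rho(\theta)\le r$, there is a monic polynomial $C$ of degree at most $\rho$ such that $\theta$ vanishes on all multiples of $C$ of degree less than $n-\rho$.
\end{lemma}

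\begin{proof}
The first $\rho+1$ columns are dependent. So there is a monic $C$ of degree $e\le\rho$ with $\theta(t^iC)=0$ for $0\le i<m$. Let $l\ge m$ be least with $l+e<n$ and $\theta(t^lC)\ne0$; if there is no such $l$, we are done. For $l-m<j\le r-e$, the first non-zero entry of $H(\theta)(t^jC)$ is in position $l-j\in[0,m)$. These $n-l-e$ vectors are therefore independent, whence $l+e\ge n-\rho$.
\end{proof}

\begin{lemma}[Counting by rank]\label{count}
Let $I$ be a union of at most $2d$ of the classes $I_i$. Suppose that $\rho\le r$ or that $r\ge n/4$. Then at most $q^{\rho/4+4d}$ vectors $\theta$ supported on $I$ have $\rho(\theta)=\rho$.
\end{lemma}

\begin{proof}
Let $\rho\le r$. Suppose that $\theta,\theta'$ have rank $\rho$ and agree in their first $2\rho$ and last $\rho$ coordinates, and take $C,C'$ from Lemma \ref{hankel}. On $\mathcal G_{n-\rho}$, the functional $\theta-\theta'$ vanishes on multiples of $CC'$ and on polynomials of degree less than $2\rho$. By division with remainder it vanishes on $\mathcal G_{n-\rho}$, and so $\theta=\theta'$. Of the coordinates in question, at most $2d(3\rho/K+2)\le\rho/4+4d$ lie in $I$.

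If $\rho>r\ge n/4$, then simply $\#I\le2d(n/K+1)\le\rho/4+2d$.
\end{proof}

\section{Correlation with polynomials in the digits}

In this section we prove Proposition \ref{key}. We need two preliminary lemmas.

\begin{lemma}[Type I and Type II sums]\label{vaughan}
Let $0<\delta\le1/2$, and let $\Xi\colon\mathcal A_n\to\C$ be $1$-bounded with $|\E_{A\in\mathcal A_n}f(A)\overline{\Xi(A)}|\ge\delta$. Then one of the following holds, where $m=n-r$.
\begin{itemize}
\item[(I)] For some $0\le r\le n/2$,
$$\E_{b\in\mathcal M_r}|\E_{a\in\mathcal A_m}\Xi(ab)|\ge(\delta/n)^{O(1)}.$$
\item[(II)] For some $n/4\le r\le n/2$,
$$\E_{b,b'\in\mathcal M_r}|\E_{a\in\mathcal A_m}\Xi(ab)\overline{\Xi(ab')}|\ge(\delta/n)^{O(1)}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu,\Lambda$ be the usual functions on monic polynomials, and let the subscripts $\le$ and $>$ restrict to degrees at most and greater than $n/4$. In degree $n$, Vaughan's identities read
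\begin{align*}
\mu&=-\mu_\le*\mu_\le*1+\mu_>*(\mu_>*1),\\
\Lambda&=\mu_\le*\deg-\mu_\le*\Lambda_\le*1+\mu_>*(\Lambda_>*1).
\end{align*}
Also $\nu_q=\frac q{q-1}(1-1_{t\mid A})$. Split according to the degrees of the factors. The correlation becomes a sum of $O(n)$ expressions
$$\E_{a\in\mathcal A_m,\,b\in\mathcal M_r}\alpha(a)\beta(b)\overline{\Xi(ab)}$$
with $r\le n/2$, in each of which either $\alpha$ is constant or $r\ge n/4$. The coefficients are bounded by $O(n)$ times the divisor function, so their mean squares are $n^{O(1)}$. Cauchy--Schwarz, applied once in the first case and twice in the second, removes them.
\end{proof}

Put $s=2\binom{2K}d$. With $y_0,\dots,y_s$ independent and uniform in $\F_q$, define the random integer
$$\zeta=\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}\langle y_0+\omega_1y_1+\dots+\omega_sy_s\rangle.$$

\begin{lemma}[Differences of a digit]\label{zeta}
There is a power $\kappa=O(1)$ of $q$ such that, for all real $\tau$,
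$$0\le\E e(\tau\zeta)\le\exp(-c\|\kappa\tau\|^2).$$
\end{lemma}

\begin{proof}
The expectation equals $\|e(\tau\langle\cdot\rangle)\|_{\F_q,\dots,\F_q}^{2^s}$, so it is non-negative. Let $p$ be the characteristic, and suppose that a prime $p'\ne p$ divides every value of $\zeta$. Let $S$ be translation by the element of $\F_q$ labelled $1$. The function $\langle\cdot\rangle\bmod p'$ is annihilated by $(S-1)^s$ and by $S^p-1$. Over $\F_{p'}$ these polynomials have greatest common divisor $S-1$. The function is thus $S$-invariant, which gives $0\equiv1\pmod{p'}$, a contradiction.

It follows that some power $\kappa$ of $q$ is an integer combination of values of $\zeta$. Hence $1-\E e(\tau\zeta)=\E(1-\cos2\pi\tau\zeta)\gg\|\kappa\tau\|^2$.
\end{proof}

For $j\in I_i$, the $j$th coordinate of $v_i-v_i'$ has characteristic function $\Theta(\tau)=1-\frac34\sin^2(\pi\kappa\tau)$. Note that
\begin{equation}\label{theta}
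-\log\Theta(\tau)\asymp\|\kappa\tau\|^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
Apply Lemma \ref{vaughan} to the function $\Xi$ corresponding to $e(P(u(x)))$, and let $\eta=(\delta/n)^{O(1)}$ be the lower bound obtained.

\emph{Step 1: choosing the code.} In case (I), put $X=\F_q^n$ and define $\pi\colon\mathcal G_m\to X$ by $\pi(h)=hb$. In case (II), put $X=\F_q^n\times\F_q^n$ and $\pi(h)=(hb,hb')$. The classes $I_i$ split $X$ into a direct sum of $K$ or $2K$ blocks $X_j$. We number them so that $X_i=\F_q^{I_i}$ lies in the first copy of $\F_q^n$ for $i\le K$. For a set $T$ of indices, let $X_T=\bigoplus_{j\in T}X_j$, let $\pi_T$ be the corresponding component of $\pi$, and let $R_T$ be the index of $\pi_T(\mathcal G_m)$ in $X_T$.

We claim that $R_T$ has mean $O(1)$ over $b$, or over $(b,b')$, whenever $\#T\le2d$. The index is the number of linear functionals on $X_T$ that vanish on the image. In case (I) it is the number of $\theta$ supported on these blocks with $H(\theta)b=0$. Such $\theta$ have $\rho(\theta)\le r$. By \eqref{prob} and Lemma \ref{count},
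$$\E R_T\le\sum_{\rho\ge0}q^{\rho/4+4d}q^{1-\rho}\ll1.$$
In case (II) we count pairs with $H(\theta)b+H(\theta')b'=0$, and obtain
$$\E R_T\le\sum_{\rho,\rho'\ge0}q^{(\rho+\rho')/4+8d}q^{1-\max(\rho,\rho')}\ll1.$$

The inner average in Lemma \ref{vaughan} has modulus at least $\eta/2$ with probability at least $\eta/2$. By Markov's inequality we can fix $b$, or $(b,b')$, for which this holds and $R_T\le R=O(1/\eta)$ whenever $\#T\le2d$.

\emph{Step 2: isolating $P_0$.} Let $S_0=\{1,\dots,d\}$. Any monomial not belonging to the first copy of $P_0$ involves only blocks from some $d$-element set $S\ne S_0$. Writing $a=\sigma t^m+h$, we therefore have, for some $x_0\in X$,
$$\Bigl|\E_{h\in\mathcal G_m}\prod_{\#S=d}F_S(x_0+\pi(h))\Bigr|\ge\eta/2.$$
Here $F_S$ is unimodular and depends only on the component in $X_S$, and
$$F_{S_0}(x_1,\dots,x_d)=e\bigl(P_0(\langle x_1\rangle,\dots,\langle x_d\rangle)\bigr),$$
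with $\langle\cdot\rangle$ applied to each coordinate.

For each $S\ne S_0$ choose $j(S)\in S_0\setminus S$. Put
$$W_S=\{h:\pi_{S\cup S_0}(h)\in X_{j(S)}\},\qquad Y_S=\pi_{S_0}(W_S).$$
The factor indexed by $S$ is $W_S$-invariant. Also $Y_S=\pi_{S\cup S_0}(\mathcal G_m)\cap X_{j(S)}$ has index at most $R$ in $X_{j(S)}$.

By \eqref{subcs}, the norm of $F_{S_0}$ along the subgroups $Y_S$ is at least $\eta/2$, if the base point is restricted to a certain coset of $\pi_{S_0}(\mathcal G_m)$. This subgroup contains all the $Y_S$, so each of its at most $R$ cosets contributes a non-negative amount. The unrestricted norm on $X_{S_0}$ is therefore at least $\eta/(2R)$.

Use Lemma \ref{enlarge} to replace each $Y_S$ by two copies of $X_{j(S)}$. Then append further copies until each of $X_1,\dots,X_d$ occurs exactly $s$ times. The resulting norm is at least $(\delta/n)^{O(1)}$. By multilinearity this says that
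\begin{equation}\label{zbias}
\E\,e(P_0(z_1,\dots,z_d))\ge(\delta/n)^{O(1)},
\end{equation}
where the coordinates of the $z_i\in\Z^{I_i}$ are independent copies of $\zeta$.

\emph{Step 3: changing the distribution.} Fix all the arguments of $P_0$ but the $i$th, obtaining a linear form with coefficients $\tau_j$. The average over $z_i$ is $\prod_j\E e(\tau_j\zeta)\in[0,1]$. With $v_i-v_i'$ in place of $z_i$, the average is $\prod_j\Theta(\tau_j)$. By Lemma \ref{zeta} and \eqref{theta}, the second product is at least the first raised to a fixed power $C\ge1$. By Jensen's inequality, \eqref{zbias} survives this replacement with a larger exponent. Making it for $i=1,\dots,d$ proves the proposition.
\end{proof}

\section{Linear phases}

\begin{lemma}[Large Fourier coefficients of $\iota(v_i)$]\label{sparse}
Let $0<\eta\le1/2$. If $|\E e(\alpha\iota(v_i))|^2\ge\eta$, then modulo $1$ the number $\alpha$ is within $O(1/N)$ of a sum of $O(\log(1/\eta))$ fractions $a/q^j$, with integers $a=O(1)$ and $0\le j\le n+O(1)$. In particular, such $\alpha$ form a set of measure at most $\eta^{-O(\log n)}/N$.
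\end{lemma}

\begin{proof}
Put $Q=q^K$, $j_0=\min I_i$ and $L=\#I_i$, so that $Q^L\asymp N$. Let $\tau_l\in(-1/2,1/2]$ be congruent to $Q^l\kappa q^{j_0}\alpha$ modulo $1$. By \eqref{theta}, $\sum_{l<L}\tau_l^2\ll\log(1/\eta)$. The integer $a_l=Q\tau_l-\tau_{l+1}$ is bounded, and it vanishes if $|\tau_l|<1/(2Q)$. So only $O(\log(1/\eta))$ terms of the sum in
$$\tau_0=\sum_{l<L}a_lQ^{-l-1}+\tau_LQ^{-L}$$
are non-zero. Dividing by $\kappa q^{j_0}$ introduces one more fraction of the permitted kind.
\end{proof}

\begin{lemma}[Extreme coefficients]\label{ends}
Let $2\le L\le cn$. The sum of $f$ over those $A\in\mathcal A_n$ with prescribed coefficients $A_0,\dots,A_{L-1}$ and $A_{n-L},\dots,A_{n-1}$ is $O(q^{3n/4})$.
\end{lemma}

\begin{proof}
We may take $\sigma=1$. The classes with $A_0\ne0$ form a group of order $(q-1)q^{2L-1}$. The $L$-function of a non-trivial character of this group is a polynomial of degree less than $2L$, whose inverse roots have modulus at most $\sqrt q$ by Weil's theorem \cite{hayes,rhin}. The trivial character has $L$-function $(1-z)/(1-qz)$.

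By orthogonality, the sum of $\Lambda_q$ over such a class is $q^{n-2L+1}/(q-1)+O(Lq^{n/2})$, and the main term is the sum of $\nu_q$. The sum of $\mu_q$ is $O(\binom{n+2L}{2L}q^{n/2})$. Both errors are acceptable when $c$ is small.

If $A_0=0$, then $\nu_q$ vanishes and only $t^n$ contributes to $\Lambda_q$. For $\mu_q$ we may assume $A_1\ne0$, and dividing by $t$ reduces to the same argument with modulus $t^{L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
Suppose that the average has modulus at least $\delta$, where $0<\delta\le1/2$ and $E=\log(n/\delta)$ is at most a small constant times $n^{1/4}$. We derive a contradiction.

Apply Proposition \ref{key} with $d=1$ and $P=\alpha\iota$, and then Lemma \ref{sparse}. We find that $\alpha$ is within $O(1/N)$ of a sum of $O(E)$ fractions $a/q^j$. Up to an error $O(q^{-J})$, the phase $e(ax/q^j)$ is determined by the digits of $x$ in positions $j-J,\dots,j-1$. The remaining phase, of frequency $O(1/N)$, is similarly determined by the top $J$ digits. With $J=O(E)$, it follows that $e(\alpha x)$ is uniformly within $\delta/2$ of a $1$-bounded function of $w=O(E^2)$ digits.

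Expand that function in the characters of $\F_q^w$. For a fixed non-trivial character $\chi$ of $\F_q$, we obtain $\theta\in\F_q^n$ with at most $w$ non-zero coordinates and
\begin{equation}\label{walsh}
|\E_{A\in\mathcal A_n}f(A)\overline{\chi(\theta(A))}|\ge\exp(-O(E^2)).
\end{equation}
Apply Lemma \ref{vaughan} with $\Xi=\chi\circ\theta$. The inner average vanishes unless $H(\theta)b=0$ in case (I), or $H(\theta)b=H(\theta)b'$ in case (II). By \eqref{prob}, $\rho=\rho(\theta)\ll E^2$. Moreover $\rho\le r$: in case (I) because the kernel is non-trivial, and in case (II) because $r\ge n/4$.

Lemma \ref{hankel} shows that $(\theta_j)_{j<n-\rho}$ satisfies a recurrence of order at most $\rho$. Among its first $(w+1)\rho$ terms there are $\rho$ consecutive zeros, and all later terms of this sequence must vanish. Thus $\theta$ involves only the first and last $O(E^4)$ coefficients. By Lemma \ref{ends}, the left side of \eqref{walsh} is at most $q^{O(E^4)-n/4}$, a contradiction.
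\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By \eqref{cutoff} it suffices to show that $\|f\|_{U^k}\ge\exp(-O(\sqrt{n\log n}))$ when $f_0=\Lambda_q-\nu_q$ and $\sigma=1$. Choose $r\asymp\sqrt{n\log n}$ coprime to $q$, so that $C=t^r-1$ is squarefree. Put
$$\Xi(A)=\chi\Bigl(\sum_{r\mid j}A_j\Bigr).$$
This is an additive character modulo $C$ that is non-trivial on every non-zero ideal. By inclusion--exclusion, its sum over the reduced classes is $\pm1$. Weil's form of the prime number theorem modulo $C$ gives $|\E_{\mathcal M_n}\Lambda_q\Xi|\gg q^{-r}$. On the other hand $\E_{\mathcal M_n}\nu_q\Xi=0$, since $t\nmid C$.

As a function of $x\in[N]$, $\Xi$ is a product of $O(n/r)$ functions of a single digit. Each is periodic and constant on $q$ intervals of its period, so its Fourier coefficients have total mass $O(n)$. Hence $f$ has correlation at least $q^{-r}n^{-O(n/r)}$ with some $e(\alpha x)$. Such a correlation is $O(\|f\|_{U^k})$.
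\end{proof}

\section{The Leng--Sah--Sawhney inverse theorem}

In this section and the next, $d\ge2$ and $0<\delta\le1/2$ are as in Theorem \ref{lowering}. We write $Z\lesssim1$ if $Z\le\exp(\log^{O(1)}(n/\delta))$, and $Z\gtrsim1$ if $Z>0$ and $1/Z\lesssim1$. Our conventions for nilmanifolds are those of \cite{gt-orbits,lss}.

\begin{theorem}[{\cite[Theorem 1.2]{lss}}]\label{inverse}
Let $f\colon[N]\to\C$ be $1$-bounded with $\|f\|_{U^{d+1}[N]}\ge\delta$. There are $D\le\log^{O(1)}(2/\delta)$ and $M\le\exp(\log^{O(1)}(2/\delta))$, a filtered nilmanifold $G/\Gamma$ of degree $d$, dimension $D$ and complexity at most $M$, a polynomial sequence $g\colon\Z\to G$, and a $1$-bounded $M$-Lipschitz function $F$ on $G/\Gamma$, such that
$$|\E_{x\in[N]}f(x)\overline{F(g(x)\Gamma)}|\ge1/M.$$
\end{theorem}

Let $X_1,\dots,X_D$ be the Mal'cev basis, and write $\mathbf g(z)=\exp(z_1X_1)\cdots\exp(z_DX_D)$ for the element with coordinates $z$. The \emph{level} of $j$ is the largest $i$ with $X_j\in\log G_i$. We use the following standard facts.
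\begin{itemize}
\item[(a)] Polynomial maps $\Z^n\to G$ form a group. A map is polynomial precisely when each coordinate is a polynomial of degree at most its level \cite[\S6]{gt-orbits}.
\item[(b)] Right multiplication by $\exp(\tau X_j)$, or by a conjugate of it, adds $\tau$ to the $j$th coordinate and fixes the earlier ones. Lebesgue measure in the coordinates is a bi-invariant Haar measure.
\item[(c)] The metric on $G$ is right-invariant, and the distance from $x\Gamma$ to $y\Gamma$ is at most the largest absolute value of a coordinate of $xy^{-1}$.
\item[(d)] In coordinates, multiplication and inversion are polynomial maps of degree $O(1)$ with coefficients of size $\lesssim1$.
\end{itemize}
For (d), the Baker--Campbell--Hausdorff formula shows that the $j$th component of $\log\mathbf g(z)$ is $z_j$ plus a polynomial in the coordinates of lower level, with degree at most $d$ and coefficients $(2DM)^{O(1)}$. This map is inverted in $d$ steps, and the same formula gives the group law.

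We translate Theorem \ref{inverse} into a statement about digits.

\begin{definition}[Lower order]
A $1$-bounded function $W\colon\Z^n\to\C$ has \emph{lower order} if, for each fixed $C$ and every $0<\eps\le1/2$, it is uniformly within $\eps$ on $[-C,C]^n$ of a finite sum $\sum_jc_je(Q_j)$. Here the $Q_j$ are real polynomials of degree less than $d$, and
$$\sum_j|c_j|\le\exp\bigl(\log^{O_C(1)}(n/(\delta\eps))\bigr).$$
\end{definition}

This property is preserved by conjugation, bounded translations and products of boundedly many factors.

\begin{proposition}[Nilsequences in digit coordinates]\label{digits}
Suppose that $\|f\|_{U^{d+1}}\ge\delta$. There are a real polynomial $B$ of degree at most $d$ on $\Z^n$, a $1$-bounded function $\psi$ on $\Z$, and $1$-bounded functions $\psi_a$ on $\Z$ indexed by a probability space, such that:
\begin{itemize}
\item[(i)] $|\E_{x\in[N]}f(x)\overline{\psi(x)}|\gtrsim1$;
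\item[(ii)] $\psi\circ\iota=e(B)W$ and $\psi_a\circ\iota=e(B)W_a$, where $W$ and the $W_a$ have lower order, uniformly in $a$;
\item[(iii)] $\E_a|\psi_a(x)|^2=\gamma$ for all $x$, where $\gamma\gtrsim1$ is a constant.
\end{itemize}
\end{proposition}

\begin{proof}
Take the data of Theorem \ref{inverse}. We use twice the following consequence of Fej\'er summation. A $1$-bounded $L$-Lipschitz function on $(\R/\Z)^D$, with $L\ge1$, is uniformly within $\eps$ of a sum of $(2DL/\eps)^{O(D)}$ of its Fourier terms, with weights in $[0,1]$ that depend only on $D,L,\eps$.

Write $z=(z',z'')$, where $z''$ consists of the coordinates of level $d$. The elements $\mathbf g(0,z'')$ are central and give an isometric action of a torus on $G/\Gamma$. Expand $F$ along this action and use the pigeonhole principle. We may thus assume, at the cost of a correlation that is only $\gtrsim1$, that
\begin{equation}\label{vertical}
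F(\mathbf g(0,z'')y)=e(\xi\cdot z'')F(y)
\end{equation}
for some integer vector $\xi$. Let $a$ be uniform in $\mathcal F=\mathbf g([0,1)^D)$, and put
$$\psi(x)=F(g(x)\Gamma),\qquad\psi_a(x)=F(ag(x)\Gamma),\qquad\Phi_a(z)=F(a\mathbf g(z)\Gamma).$$
Then (i) holds, and $\psi=\psi_a$ when $a$ is the identity. By (c) and (d), $\Phi_a$ has Lipschitz constant $\lesssim1$ on any cube of radius $\lesssim1$ about the origin.

By (b), $\mathcal F$ is a fundamental domain for the right action of every conjugate of $\Gamma$. Hence $ag(x)\Gamma$ is Haar distributed for each $x$, and $\E_a|\psi_a(x)|^2=\int|F|^2=:\gamma$. By (i), $|F|\gtrsim1$ at some point. The Lipschitz bound gives $|F|\gtrsim1$ on a subcube of $[0,1)^D$ of side $\gtrsim1$. Thus $\gamma\gtrsim1$, proving (iii).

The map $g\circ\iota\colon\Z^n\to G$ is polynomial, since $\iota$ is a homomorphism. Write its coordinates in the basis of products of binomial coefficients $\binom{u_l}{i_l}$. For $j=1,\dots,D$ in turn, multiply the map on the right by $\exp(R_j(u)X_j)$, where $R_j$ has integer coefficients in this basis and degree at most the level of $j$. By (a) and (b), we can choose $R_j$ so that all coefficients of the $j$th coordinate lie in $[0,1)$. The multipliers lie in $\Gamma$. We obtain
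$$g(\iota(u))\Gamma=\mathbf g(z(u))\Gamma,$$
where $z_j(u)$ is a polynomial of degree at most the level of $j$, and $z_j(u)\ll_Cn^d$ on $[-C,C]^n$.

Put $B(u)=\xi\cdot z''(u)$. By \eqref{vertical}, $\psi_a\circ\iota=e(B)W_a$ with $W_a(u)=\Phi_a(z'(u),0)$. Cut off and periodise $\Phi_a(\cdot,0)$ outside a cube of radius $O_C(n^d)$, and apply Fej\'er summation. The components of $z'(u)$ have degree less than $d$, so $W_a$ has lower order. This proves (ii).
\end{proof}

\section{Lowering the degree}

Let $u_1,\dots,u_d$ be independent random vectors in $\Z^n$, and let $u_0$ be fixed, all with entries $O(1)$. If $\deg Q<d$, then $Q(u_0+\dots+u_d)$ is a sum of terms each omitting one of $u_1,\dots,u_d$. So for $W$ of lower order and any $1$-bounded function $G$ of $u_1,\dots,u_d$,
\begin{equation}\label{absorb}
\|G\cdot W(u_0+\dots+u_d)\|_\square\le\eps+\exp\bigl(\log^{O(1)}(n/(\delta\eps))\bigr)\|G\|_\square.
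\end{equation}

\begin{proof}[Proof of Theorem \ref{lowering}]
Take $B,\psi,\psi_a$ from Proposition \ref{digits}.

\emph{Step 1: $B$ has large bias.} By parts (i) and (ii), $f$ has correlation $\gtrsim1$ with $e((B+Q)(u(x)))$ for some $Q$ of degree less than $d$. Proposition \ref{key} gives
$$\bias(B)=\bias(B+Q)\gtrsim1.$$

\emph{Step 2: some $\psi_a$ has a large $U^d$ norm.} By parts (ii) and (iii),
$$\gamma\,e(B)=\E_a(\psi_a\circ\iota)\overline{W_a}.$$
Evaluate this at $u(x)+v_1+\dots+v_d$ and take box norms. By \eqref{biasbox} the left side has norm $\gtrsim1$. Applying the triangle inequality and \eqref{absorb}, with $\eps$ half of that norm, we find that
$$\E_a\|\psi_a(x+\iota(v_1)+\dots+\iota(v_d))\|_\square\gtrsim1$$
for each $x\in[N]$. Average over $x$, and fix an $a$ for which the average is $\gtrsim1$. Let $\phi=\psi_a1_{[(\kappa+1)N]}$, which agrees with $\psi_a$ at all the points involved. By H\"older's inequality,
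$$\frac1N\sum_{x\in\Z}\|\phi(x+\iota(v_1)+\dots+\iota(v_d))\|_\square^{2^d}\gtrsim1.$$
Lemma \ref{sparse} allows us to apply Lemma \ref{togowers}(ii) with $R=O(\log n)$. We conclude that $\|\phi\|_{U^d}\gtrsim1$.

\emph{Step 3: passing to $f$.} Define
$$\mathcal D(y)=N^{-d}\sum_{\vec h\in\Z^d}\ \prod_{\omega\in\{0,1\}^d\setminus\{0\}}\mathcal C^{|\omega|}\phi(y+\omega\cdot\vec h).$$
Then $N^{-1}\sum_y\phi(y)\mathcal D(y)=\|\phi\|_{U^d}^{2^d}\gtrsim1$. Multiply this by the correlation in part (i) and write $y=x+h$. By the pigeonhole principle there are $h=O(N)$ and an interval $J\subset[N]$ with
\begin{equation}\label{bvstep}
\frac1N\Bigl|\sum_x(f1_J)(x)\,\overline{\psi(x)}\psi_a(x+h)\,\mathcal D(x+h)\Bigr|\gtrsim1.
\end{equation}

Substitute $x=x_0+y_1+\dots+y_d$, averaging the $y_i$ over $[N]$ and summing over $x_0$. Only $x_0=O(N)$ contribute. Choose $u_0,u'\in\Z^n$ with entries $O(1)$ such that $\iota(u_0)=x_0$ and $\iota(u')=h$. With $u=u_0+u(y_1)+\dots+u(y_d)$ we have
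$$\overline{\psi(x)}\psi_a(x+h)=\overline{W(u)}\,W_a(u+u')\,e\bigl(B(u+u')-B(u)\bigr),$$
which is a function of $u$ of lower order.

Next, putting $h_i=y_i'-y_i$ in the definition of $\mathcal D$ gives
$$\mathcal D(x+h)=N^{-d}\sum_{y_1',\dots,y_d'}\ \prod_{\omega\ne0}\mathcal C^{|\omega|}\phi\Bigl(x_0+h+\sum_{\omega_i=0}y_i+\sum_{\omega_i=1}y_i'\Bigr).$$
Only $y_i'=O(N)$ contribute, and each factor omits at least one $y_i$. Applying \eqref{boxcs} and then \eqref{absorb} to \eqref{bvstep}, we obtain
$$\frac1N\sum_{x_0}\|(f1_J)(x_0+y_1+\dots+y_d)\|_\square\gtrsim1.$$
H\"older's inequality and Lemma \ref{togowers}(i) give $\|f1_J\|_{U^d}\gtrsim1$. By \eqref{cutoff}, $\|f\|_{U^d}\gtrsim1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Linear equations in carryless primes}

\begin{proof}[Proof of Theorem \ref{linear}]
Here $N$ is any large integer, and constants may depend on all the fixed data. We first record a form of the generalised von Neumann inequality. Let $g_1,\dots,g_\ell$ be $1$-bounded, with $g_1$ supported on an interval of length $O(N)$. Put $k=\ell+1$. Then for $1/N\le\eps\le1$,
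\begin{equation}\label{gvn}
N^{-m}\Bigl|\sum_{\vec x\in\Omega\cap\Z^m}\prod_ig_i(L_i(\vec x))\Bigr|\ll\eps+\eps^{-1}\|g_1\|_{U^k}.
\end{equation}

To prove this, choose bounded vectors $w_1,\dots,w_k\in\Z^m$, none annihilated by the linear part of $L_1$, such that the linear part of $L_i$ annihilates $w_i$ for $2\le i\le\ell$. Translate $\vec x$ by $\sum_jy_jw_j$, with the $y_j$ uniform in $[\lceil\eps N\rceil]$. By convexity this changes the sum by $O(\eps N^m)$. For each $\vec x$, inequality \eqref{boxcs} removes $g_2,\dots,g_\ell$. Each value of $L_1(\vec x)$ occurs $O(N^{m-1})$ times. H\"older's inequality and Lemma \ref{togowers}(i), with $R=1/\eps$, now give \eqref{gvn}. By symmetry the same bound holds for every index in place of $1$.

On the relevant range the functions $\Lambda_{q_i}$ are $O(\log N)$. By \eqref{gvn} and Theorem \ref{main}, we may replace them one at a time by $\nu_{q_i}1_{(0,\infty)}$, with a total error $O(N^m\exp(-\log^cN))$. What remains is the sum of a function of bounded period over the lattice points of the convex set $\Omega_+$. It equals $\mathfrak S\operatorname{vol}(\Omega_+)+O(N^{m-1})$.
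\end{proof}

\begin{thebibliography}{99}
\bibitem{als} D. Applegate, M. LeBrun and N. J. A. Sloane. Carryless arithmetic mod 10. \emph{College Math. J.} 43 (2012).
\bibitem{bl} P.-Y. Bienvenu and T. H. L\^e. Linear and quadratic uniformity of the M\"obius function over $\F_q[t]$. \emph{Mathematika} 65 (2019).
\bibitem{bv} A. Bogdanov and E. Viola. Pseudorandom bits for polynomials. \emph{SIAM J. Comput.} 39 (2010).
\bibitem{bkm} J. Byszewski, J. Konieczny and C. M\"ullner. Gowers norms for automatic sequences. \emph{Discrete Anal.} (2023).
\bibitem{cm} M. Car and C. Mauduit. Fonctions compl\`etement $Q$-additives le long des polyn\^omes irr\'eductibles \`a coefficients dans un corps fini.
\bibitem{gt-linear} B. Green and T. Tao. Linear equations in primes. \emph{Ann. of Math.} 171 (2010).
\bibitem{gt-mobius} B. Green and T. Tao. The M\"obius function is strongly orthogonal to nilsequences. \emph{Ann. of Math.} 175 (2012).
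\bibitem{gt-orbits} B. Green and T. Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.} 175 (2012).
\bibitem{gtz} B. Green, T. Tao and T. Ziegler. An inverse theorem for the Gowers $U^{s+1}[N]$-norm. \emph{Ann. of Math.} 176 (2012).
\bibitem{ha} J. Ha. Irreducible polynomials with several prescribed coefficients. \emph{Finite Fields Appl.} 40 (2016).
\bibitem{hayes} D. R. Hayes. The distribution of irreducibles in $\mathrm{GF}[q,x]$. \emph{Trans. Amer. Math. Soc.} 117 (1965).
\bibitem{le} T. H. L\^e. Green--Tao theorem in function fields. \emph{Acta Arith.} 147 (2011).
\bibitem{leng} J. Leng. Efficient equidistribution of nilsequences. arXiv:2312.10772.
\bibitem{lss} J. Leng, A. Sah and M. Sawhney. Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm. arXiv:2402.17995.
\bibitem{manners} F. Manners. Quantitative bounds in the inverse theorem for the Gowers $U^{s+1}$-norms over cyclic groups. arXiv:1811.00718.
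\bibitem{mr} L. Mili\'cevi\'c and \v Z. Randelovi\'c. M\"obius function is strongly orthogonal to polynomial phases over $\F_p[t]$. arXiv:2512.17633.
\bibitem{peluse} S. Peluse. On the polynomial Szemer\'edi theorem in finite fields. \emph{Duke Math. J.} 168 (2019).
\bibitem{pollack} P. Pollack. Irreducible polynomials with several prescribed coefficients. \emph{Finite Fields Appl.} 22 (2013).
\bibitem{porritt} S. Porritt. Irreducible polynomials over a finite field with restricted coefficients. \emph{Canad. Math. Bull.} 62 (2019).
\bibitem{rhin} G. Rhin. R\'epartition modulo 1 dans un corps de s\'eries formelles sur un corps fini. \emph{Dissertationes Math.} 95 (1972).
\bibitem{vw} E. Viola and A. Wigderson. Norms, XOR lemmas, and lower bounds for polynomials and protocols. \emph{Theory Comput.} 4 (2008).
\end{thebibliography}
\end{document}
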